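\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{\bf Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Mn}{M^{\gr}_E}
\newcommand{\la}{\lambda}

\begin{document}

\title[The talented monoid and Morita equivalence]{The talented monoid determines a Leavitt path algebra up to Morita equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16S88, 16D90, 37B10}
\keywords{Leavitt path algebra, talented monoid, graded Grothendieck group, Morita equivalence, graph groupoid}

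\begin{abstract}
Hazrat and Li showed that row-finite graphs with isomorphic talented monoids have Leavitt path algebras with matching ideals and matching minimal one-sided ideals. We show that the two algebras are in fact Morita equivalent. This holds over any commutative ring, for all graphs in which each vertex emits at most countably many edges. If the graphs are countable and the isomorphism of monoids respects the order-units (or the generating intervals), then the algebras are $*$-isomorphic and the graph groupoids are isomorphic. These statements were known for finite graphs without sinks, by work of Boyle and of Brix and Ruiz. The recent counterexamples of Bilich and Dor-On show that the equivalence and the isomorphism cannot in general be chosen graded.
\end{abstract}

\maketitle

\section{Introduction}

A central problem in the theory of Leavitt path algebras is to decide how much of the algebra $L_K(E)$ of a directed graph $E$ is recorded by its $K$-theory. For a row-finite graph and a field $K$, the finitely generated projective modules and their graded counterparts are described \cite{amp,ahls} by the monoids
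\begin{align*}
M_E&=\Big\langle\, v\in E^0 \ \Big|\ v=\sum_{s(e)=v} r(e)\,\Big\rangle,\\
\Mn&=\Big\langle\, v(i),\ v\in E^0,\ i\in\Z \ \Big|\ v(i)=\sum_{s(e)=v} r(e)(i+1)\,\Big\rangle,
\end{align*}
with relations imposed at the vertices which are not sinks. The second one, with the $\Z$-action ${}^nv(i)=v(i+n)$, is the \emph{talented monoid} of $E$. It is the positive cone of the graded Grothendieck group $K_0^{\gr}(L_K(E))$.

The main theorem of Hazrat and Li \cite{hl} concerns row-finite graphs $E_1$ and $E_2$ with a $\Z$-module isomorphism $M^{\gr}_{E_1}\cong M^{\gr}_{E_2}$. It says that Conditions (L) and (K) pass from one graph to the other, and that the graded ideals, the non-graded ideals and the isomorphism classes of minimal one-sided ideals of the two algebras are in bijection. More properties were later added to this list \cite{cgh,hv}, and Ara, Hazrat and Li \cite{ahl} recovered a form of filtered $K$-theory from the monoid. The motivation was Hazrat's conjecture \cite{haz} that, for finite graphs, the monoid with its order-unit determines the algebra up to graded isomorphism. There are positive results for special classes of graphs (see \cite{haz,vas}). However, Bilich and Dor-On \cite{bd} have now disproved the conjecture, together with its variant for graded Morita equivalence.

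This leaves the question of whether the monoid determines the \emph{non-graded} algebra, which is the direction in which the theorem of Hazrat and Li points. The strongest results known to us concern finite graphs without sinks, where an isomorphism of talented monoids amounts to a shift equivalence of adjacency matrices. Boyle \cite{boyle} proved that shift equivalence implies flow equivalence, and this gives Morita equivalence of the algebras (see \cite{alps,ceor}). Brix and Ruiz \cite{br} then proved that a unital shift equivalence gives an isomorphism of the algebras. Boyle's proof rests on the classification of shifts of finite type up to flow equivalence \cite{boyle02}, which works with finite matrices partitioned by a finite poset.

The purpose of this paper is to answer the question for all the graphs considered in \cite{hl}, and also for graphs with countably infinite emitters. We prove that, over any commutative ring $K$,
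\[
M^{\gr}_{E_1}\cong M^{\gr}_{E_2}\quad\Longrightarrow\quad L_K(E_1)\text{ is Morita equivalent to }L_K(E_2),
\]
by an equivalence which acts on projective modules as the given isomorphism prescribes. There is no restriction on the number of vertices, on sinks, on cycles or on the lattice of ideals. For countable graphs, an isomorphism which respects the generating intervals gives a $*$-isomorphism $L_K(E_1)\cong L_K(E_2)$ (Theorem~\ref{main}). Thus every Morita invariant of the algebra is an invariant of the talented monoid. We also obtain the corresponding statements for graph groupoids and graph $C^*$-algebras (Corollary~\ref{cstar}).

We enlarge the two graphs so that they have the same vertices, and view them as two bases of a single module of relations. This step, and the use of a determinant in a variable $t$ to control orientations, follow Boyle's use of an argument of Fitting in \cite{boyle}. The main work is in \S\ref{secpres}, where we show that any one relation of the first graph can be inserted into the second, without changing the algebra and without disturbing the relations already inserted (Proposition~\ref{exchange}). A back-and-forth argument in the manner of Elliott \cite{elliott}, and a reduction to countable pieces in the manner of Kaplansky \cite{kap}, complete the proof. For finite components our method descends from the positive row operations of Franks \cite{franks} and Boyle \cite{boyle02}, although we do not use their theorems. For infinite components no determinant condition is needed, as S{\o}rensen \cite{sor} and Ruiz and Tomforde \cite{rt} found for unital simple algebras of graphs with infinite emitters.

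\section{Graph monoids}

In this section we fix the notation and collect the facts on graphs and their monoids that we need. The general reference is \cite{AAS}. Throughout, $0\in\N$ and $K$ is a commutative unital ring.

\subsection{Graphs}\label{graphsec}

A graph $E=(E^0,E^1,r,s)$ is \emph{row-finite} if every set $s^{-1}(v)$ is finite, \emph{row-countable} if every such set is at most countable, and \emph{countable} if $E^0$ and $E^1$ are at most countable. A vertex $v$ \emph{connects to} $w$ if there is a path, possibly of length zero, from $v$ to $w$. The set of such $w$ is denoted by $T(v)$. A set $Q\subseteq E^0$ is \emph{hereditary} if $T(v)\subseteq Q$ for all $v\in Q$. It is \emph{saturated} if it contains every regular vertex all of whose edges end in $Q$. For hereditary $Q$, we write $E|_Q$ for the graph formed by $Q$ and the edges it emits. For any $P\subseteq E^0$, we write $E_P$ for the graph with vertex set $E^0$ and edge set $s^{-1}(P)$.

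The Leavitt path algebra $L_K(E)$ is the $K$-algebra with $K$-linear involution generated by orthogonal projections $v\in E^0$ and elements $e\in E^1$, subject to
\begin{equation}\label{ck}
e=s(e)\,e\,r(e),\qquad e^*f=\delta_{e,f}\,r(e)\ \text{ if } s(e)=s(f),\qquad v=\sum_{s(e)=v}ee^*,
\end{equation}
the last relation being imposed at regular vertices. We put $L(E)=L_\Z(E)$, so that $L_K(E)=K\otimes L(E)$. The \emph{corner} of $L(E)$ at $S\subseteq E^0$ is $\sum_{u,w\in S}uL(E)w$.

Nonzero multiples of vertices are nonzero in $L(E)$, and a graded homomorphism on $L(E)$ which kills none of them is injective. This is the graded uniqueness theorem \cite{tom}; it passes from countable to row-countable graphs by taking direct limits over countable hereditary sets. It allows us to identify $L(E_P)$ with a subring of $L(E)$, and $L(E|_Q)$ with the corner at $Q$.

\subsection{Graph monoids}\label{monsec}

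When $E$ has infinite emitters, the relations of $\Mn$ given in the introduction are imposed at the regular vertices only. There are then further generators $q_Z(i)$, one for each $i\in\Z$ and each finite nonempty set $Z$ of edges emitted by an infinite emitter $v$. They satisfy
\[
v(i)=q_Z(i)+\sum_{e\in Z}r(e)(i+1),\qquad q_Z(i)=q_W(i)+\sum_{e\in W\setminus Z}r(e)(i+1)\quad (Z\subseteq W).
\]
The monoid $\Mn$ is cancellative \cite[\S5]{ahls}. As in \cite{hl}, a \emph{$\Z$-module isomorphism} is a monoid isomorphism which commutes with the shifts. Each $a\in\Mn$ determines, additively and up to isomorphism, a non-graded projective module $\mathsf P(a)$, where
\[
\mathsf P(v(i))=vL_K(E),\qquad \mathsf P(q_Z(i))=\Big(v-\sum_{e\in Z}ee^*\Big)L_K(E).
\]
For finite $S\subseteq E^0$ put $[S]=\sum_{v\in S}v(0)$. The \emph{generating interval} $\Sigma_E$ consists of the $a\in \Mn$ such that $a+c=[S]$ for some $c$ and $S$. When $E^0$ is finite, it is the set of elements below the order-unit $[E^0]$.

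Now let $E$ be row-finite with vertex set $X$. We write $\N X\subseteq \Z X$ for the free abelian monoid and group on $X$, and $\leq$ for their coefficientwise order. The \emph{row} of $v$ is
\[
x_v=\sum_{s(e)=v}r(e)\in\N X.
\]
To \emph{expand} an element of $\N X$ is to replace, finitely many times, an occurrence of a non-sink $v$ by $x_v$. Let $\sim$ be the congruence generated by expansion, so that $M_E=\N X/{\sim}$. Write $a\lesssim b$ if $a+c\sim b$ for some $c\in\N X$. We denote by $\sim_v$ and $\lesssim_v$ the corresponding relations for $E_{X\setminus\{v\}}$. In other words, the subscript means that the relation at $v$ may not be used.

The next lemma is due to Ara, Moreno and Pardo \cite[Lemma~4.3, Proposition~4.4 and Theorem~6.3]{amp}. Each instance of it involves only a countable hereditary set of vertices, so the cardinality of $X$ plays no role.

\begin{lem}\label{amplem}
Let $E$ be a row-finite graph and $a,b,c\in\N X$.
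\begin{enumerate}[\upshape(i)]
\item (Confluence) We have $a\sim b$ if and only if $a$ and $b$ have a common expansion.
\item (Riesz decomposition) If $b\lesssim ma$ with $m\geq1$, then $b\sim b_1+\dots+b_m$ with all $b_i\lesssim a$.
\item (Separativity) If $a+c\sim b+c$, and $c\lesssim na$ and $c\lesssim nb$ for some $n$, then $a\sim b$.
\end{enumerate}
\end{lem}

By a \emph{graph on $X$} we mean a row-finite graph without sinks whose vertex set is $X$. For such a graph, write $w\preceq v$ if $w\lesssim nv$ for some $n$. This is a pre-order on $X$, and $w\preceq v$ whenever $v$ connects to $w$. We call its equivalence classes \emph{types}. For a type $\la$ and $v\in\la$, put
\[
\la^+=\{w\in X\mid w\preceq v\},\qquad \la^-=\la^+\setminus\la .
\]
Both sets are hereditary, and a path which starts and ends in $\la$ stays in $\la$. All these notions depend only on the congruence $\sim$. We let $C_\la$ be the set of vertices of $\la$ which lie on cycles; this set does depend on the graph.

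\begin{lem}\label{types}
Let $E$ be a graph on $X$.
\begin{enumerate}[\upshape(i)]
\item We have $w\preceq v$ if and only if all sufficiently long paths starting at $w$ end in $T(v)$.
\item If $Q$ is hereditary, the relations $\sim$ and $\preceq$ of $E|_Q$ are the restrictions of those of $E$.
\item If $v\in C_\la$, then every vertex of $\la$ connects to $v$. Hence $C_\la=T(v)\cap\la$ is strongly connected and lies in every hereditary set which meets $\la$.
\item A nonempty $C_\la$ is infinite if and only if $\la$ contains an infinite path with distinct vertices.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The set $H$ of vertices with the stated property is hereditary and saturated, and contains $v$. So $\N H$ is a union of congruence classes, and $w\preceq v$ forces $w\in H$. Conversely, a vertex of $H$ expands to a sum of vertices $u\in T(v)$, each of which satisfies $u\lesssim v$.

(ii) This follows from confluence and (i).

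(iii) If $w\in\la$ then $v\preceq w$. Applying (i) to a high power of a cycle based at $v$, we get $v\in T(w)$. The other assertions follow at once.

(iv) If $C_\la$ is infinite, K\"onig's lemma gives such a path. Conversely, by (i) and (iii), an infinite path in $\la$ eventually stays in $C_\la$.
\end{proof}

Let $E$ and $E'$ be graphs on $X$, with rows $x_v$ and $x'_v$. When $x_v=x'_v$ we identify the edges emitted by $v$ in the two graphs. An \emph{isomorphism supported on $S\subseteq X$} is a $*$-isomorphism $L(E)\to L(E')$ which fixes every vertex, where in addition $x_v=x_v'$ for all $v\notin S$ and the edges emitted by these $v$ are fixed. Part (i) of the next lemma is the familiar row addition of flow equivalence theory (compare \cite{franks,alps,sor}).

\begin{lem}\label{iso}
Let $E$ and $E'$ be graphs on $X$.
\begin{enumerate}[\upshape(i)]
\item If the rows agree outside a vertex $v$ and $x_v\sim_v x'_v$, then there is an isomorphism $L(E)\to L(E')$ supported on $\{v\}$.
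\item Suppose that $Q$ is hereditary in both graphs and that the rows agree outside $Q$. Then an isomorphism $L(E|_Q)\to L(E'|_Q)$ supported on $S\subseteq Q$ extends to an isomorphism $L(E)\to L(E')$ supported on $S$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) It is enough to treat the case $x'_v=x_v-w+x_w$, where $w\neq v$ is the range of an edge $e$ emitted by $v$. Then $E'$ arises from $E$ by replacing $e$ with edges $[ef]$ from $v$ to $r(f)$, for $f\in s^{-1}(w)$. The assignments
\[
e\longmapsto\sum_{s(f)=w}[ef]f^*,\qquad [ef]\longmapsto ef,
\]
with all other generators fixed, respect \eqref{ck} and are mutually inverse.

(ii) Extend the isomorphism and its inverse by fixing the remaining generators. This respects \eqref{ck}, because each relation involves only vertices and edges with one common source.
\end{proof}

\begin{example}\label{line}
Lemma~\ref{iso}(i) cannot simply be applied infinitely often. Consider the graph
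\[
v_0\longrightarrow v_1\longrightarrow v_2\longrightarrow v_3\longrightarrow\cdots,
\]
whose algebra is $M_\infty(K)$. For $n=0,1,2,\dots$ in turn, change the row of $v_n$ from $v_{n+1}$ to $v_{n+2}$. Each step preserves the algebra, and each row changes only once. Yet the limit graph consists of two disjoint lines, and its algebra is $M_\infty(K)\oplus M_\infty(K)$. To avoid this, we shall need to make rows agree by altering \emph{only one} of the two graphs.
\end{example}

\section{Presentations of the monoid $M_E$}\label{secpres}

In this section we compare graphs on $X$ which define the same congruence. We fix the set $X$, a congruence $\sim$ on $\N X$, an abelian group $D$, a homomorphism $\partial:D\to\Z X$, and a subgroup $D_\la\subseteq D$ for each type $\la$. One should think of $D$ as a group of formal combinations of relations. For a family $d=(d_v)_{v\in X}$ in $D$ and $S\subseteq X$, let $d(S)$ be the subgroup spanned by the $d_v$ with $v\in S$. A \emph{frame} is a basis $d$ of $D$ such that
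\begin{enumerate}[\upshape(F1)]
\item the elements $x_v=v+\partial d_v$ are the rows of a graph on $X$ with congruence $\sim$;
\item $d(\la^+)=D_\la$ for every type $\la$.
\end{enumerate}
The graphs of frames $d,d',d''$ are denoted by $E,E',E''$, and primes are used in the same way for their rows and for the sets $C_\la$. The group $D^-_\la=d(\la^-)=\sum_{\mu\subseteq\la^-}D_\mu$ does not depend on the frame.

Call $Q\subseteq X$ \emph{common} to $d$ and $d'$ if it is hereditary in both graphs and $d(Q)=d'(Q)$. The sets $\la^+$ and $\la^-$ are common, and so are unions and intersections of common sets. Lemma~\ref{types}(ii) gives two constructions for a common set $Q$. First, $d$ and $d'$ \emph{restrict} to frames on $Q$, for the group $d(Q)$ and its subgroups $D_\la\cap d(Q)$. Second, the family which equals $d'$ on $Q$ and $d$ elsewhere is a frame, which we call a \emph{splice}. Indeed, the relations of $E$ and of $E'$ at $Q$ generate the same congruence, and $d(Q\cap\la^+)=d'(Q\cap\la^+)$ for all $\la$.

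\begin{lem}\label{cycles}
Let $d$ and $d'$ be frames and $\la$ a type. If $C_\la\neq\emptyset$ then $C'_\la\neq\emptyset$. If $C_\la$ is infinite and the frames differ at finitely many vertices, then $C'_\la$ is infinite.
\end{lem}

\begin{proof}
Let $c$ be the sum of the $d_w$ over the vertices of a cycle of $E$ in $\la$. Then $\partial c\geq0$ and $c\in D_\la\setminus D_\la^-$. Thus $c=\sum_{w\in\la^+}c_wd'_w$, with $c_w\neq0$ for some $w\in\la$. If $B$ is the adjacency matrix of $E'$, then $\partial c\geq0$ gives
\begin{equation}\label{ineq}
c_w\leq\sum_{u\in\la}c_uB_{uw}\qquad(w\in\la).
\end{equation}
Suppose that $C'_\la=\emptyset$. By \eqref{ineq}, each vertex of the finite set $\{w\in\la\mid c_w>0\}$ receives an edge of $E'$ from this set, which must therefore be empty. By \eqref{ineq} again, the finite nonempty set $\{w\in\la\mid c_w<0\}$ contains the range of every edge of $E'$ going from it to $\la$. Having no cycle, it contains a vertex $w$ with $x'_w\in\N\la^-$. Now in $E$ every vertex of $\la$ emits an edge into $\la$, by Lemma~\ref{types}(iii). So every expansion of $w$ in $E$ involves a vertex of $\la$, whereas no expansion of $x'_w$ does. Since $w\sim x'_w$, this contradicts confluence.

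The second assertion follows from the first and Lemma~\ref{types}(iv).
\end{proof}

Let $d$ be a frame and $v\in\la$. Suppose that
\begin{equation}\label{cand}
g\in d_v+d(\la^+\setminus\{v\})\qquad\text{and}\qquad y=v+\partial g\in\N X.
\end{equation}
We say that replacing $d_v$ by $g$ is a \emph{move at $v$} if $y\sim_vx_v$. A move produces a frame, and its reverse is a move. By Lemma~\ref{iso}(i), it gives an isomorphism supported on $\{v\}$. When making a sequence of moves we keep the same letters for the current frame and its graph.

\begin{lem}\label{moves}
Let $d$ be a frame and $v\in\la$.
\begin{enumerate}[\upshape(i)]
\item If $y\sim_vx_v$, then some move at $v$ changes the row of $v$ to $y$.
\item Suppose that $v$ lies on a cycle. Then each $a\in\N\la^+$ satisfies $a\lesssim_v nx_v$ for some $n$. If $g$ and $y$ are as in \eqref{cand} and $x_v\lesssim_v my$ for some $m$, then replacing $d_v$ by $g$ is a move.
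\item Suppose that $h\neq v$ and $\partial d_h\geq0$. If a vertex of $a\in\N X$ connects to $h$ by a path avoiding $v$, then $a\sim_va+n\partial d_h$ for all $n\geq0$. In particular, if $v$ connects to $h$, then adding $nd_h$ to $d_v$ is a move.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Every term in a derivation of $y$ from $x_v$ is congruent to $v$, and so lies in $\N\la^+$. Add $\pm d_w$ to $d_v$ for each use of the relation at $w$.

(ii) The set of vertices $w$ with $w\lesssim_vnx_v$ for some $n$ contains $\supp x_v$ and, by following the cycle, contains $v$. It is therefore hereditary and saturated in $E$, so it contains $\la^+$ by Lemma~\ref{types}(i). This proves the first claim. Write $g=d_v+\sum_{w\neq v}m_wd_w$ and put $c=\sum|m_w|w\in\N\la^+$. From $y-x_v=\sum m_w(x_w-w)$ we get $y+c\sim_vx_v+c$. Moreover $c\lesssim_vnx_v\lesssim_v nmy$. Separativity for the graph $E_{X\setminus\{v\}}$ gives $y\sim_vx_v$.

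(iii) Expand $a$ along the path until $h$ appears, and use $h\sim_vh+\partial d_h$. For the last claim take $a=x_v$ and a shortest path from $v$ to $h$.
\end{proof}

We say that a nonempty $C_\la$ is a \emph{single cycle} if each of its vertices emits exactly one edge into $C_\la$. In all other cases, two vertices are enough to create an arbitrarily large row.

\begin{lem}\label{large}
Let $d$ be a frame for which $C_\la$ is not a single cycle. Let $h$ and $k$ be distinct vertices of $C_\la$, and let $a\in\N\la^+$. By moves at $h$ and $k$ one can arrange that $\partial d_h\geq a$.
\end{lem}

\begin{proof}
We use Lemma~\ref{moves}(i) throughout. We first arrange the symmetric condition
\begin{equation}\label{two}
x_h\geq h+k,\qquad x_k\geq h+k.
\end{equation}
Call a path of positive length a \emph{passage} if its source and range lie in $\{h,k\}$ and its interior vertices do not. There are passages from $h$ to $k$ and from $k$ to $h$. Since some vertex of $C_\la$ emits two edges into $C_\la$, there are two different passages with the same source, say $h$. We may take one of them to end at $k$, and neither is an initial segment of the other. Expanding along the interior vertices of passages, we obtain $x_k\geq h$, and either $x_h\geq h+k$ or $x_h\geq2k$. In the latter case, expand one $k$ in $x_h$ to get $x_h\geq h+k$. Expanding one $h$ in $x_k$ now gives \eqref{two}.

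Given \eqref{two}, expand one $h$ in $x_k$, so that $x_k\geq k+x_h$. Since $x_h\geq k$, it follows that $nx_h\lesssim_hx_h$ for all $n$. Hence $h+a\lesssim_hx_h$ by Lemma~\ref{moves}(ii), and one more move at $h$ gives $x_h\geq h+a$.
\end{proof}

The following elementary lemma plays the role of the positive factorisation theorem of \cite{boyle02}.

\begin{lem}\label{lattice}
Let $\Lambda$ be a free abelian group of finite rank $n\geq3$. Let $\Omega\subseteq\Lambda$ meet $b+\Z a$ for all $a\in\Omega$ and $b\in\Lambda$. Then two equally oriented ordered bases contained in $\Omega$ are joined by a finite sequence of bases contained in $\Omega$, in which each step adds to one vector an integral combination of the others.
\end{lem}

\begin{proof}
Suppose first that the bases have the same vector $a$ in the same position. The remaining vectors give bases of $\Lambda/\Z a$ which differ by an element of $\mathrm{SL}_{n-1}(\Z)$, that is, by a product of elementary operations. Carry out these operations in $\Lambda$, each time adding a multiple of $a$ so that the new vector lies in $\Omega$. The two bases then differ only by multiples of $a$, which we remove one vector at a time.

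In general, the first vectors $a$ and $a'$ of the two bases lie in a direct summand $\Lambda_0$ of rank at most $2$. Choose $c\in\Lambda$ whose image belongs to a basis of $\Lambda/\Lambda_0$. Adding a multiple of $a$, we may assume that $c\in\Omega$. Both $(a,c)$ and $(a',c)$ extend to bases of $\Lambda$. Since $n\geq3$, these can be given the required orientation, and by adding multiples of $c$ to the new vectors we can place them in $\Omega$. Now apply the first case three times.
\end{proof}

Let $\la$ be a type with $C_\la\neq\emptyset$. A finite nonempty set $Y\subseteq\la$ is a \emph{block} for frames $d$ and $d'$ if $Y\cup\la^-$ is common, and $(d_v)_{v\in Y}$ and $(d'_v)_{v\in Y}$ give equally oriented bases of $d(Y\cup\la^-)/D_\la^-$. A block contains $C_\la$ and $C'_\la$, by Lemma~\ref{types}(iii).

\begin{prop}\label{block}
Let $Y$ be a block for $d$ and $d'$. The family $d''$ which equals $d$ on $Y$ and $d'$ elsewhere is a frame, and there is an isomorphism $L(E')\to L(E'')$ supported on $Y$.
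\end{prop}

\begin{proof}
We obtain $d''$ by splicing along $Y\cup\la^-$ and then along $\la^-$, so it is a frame. Replacing $d$ by $d''$, we may assume that $d$ and $d'$ agree outside $Y$. By Lemma~\ref{iso}(ii) we may also assume that $X=Y\cup\la^-$, so that $\la=Y$ and $D=D_\la$. Put $\Lambda=D/D_\la^-$.

We are free to make moves at vertices of $Y$ in either frame, as these preserve the hypotheses. We are also free to \emph{add a source}. By this we mean that, given $b\in\N X$ whose support meets $Y$, we adjoin to both graphs a new vertex $u$ with row $b$, and adjoin to $D$ a new basis element $d_u=d'_u$ with $\partial d_u=b-u$. The two congruences still agree, $u$ has the same type as the vertices of $Y$, and $Y\cup\{u\}$ is a block. An isomorphism supported on $Y\cup\{u\}$ restricts, on the corners at $X$, to one supported on $Y$. So it suffices to make the frames equal by these two operations.

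Call $z\in\N\la^-$ \emph{full} if, in the graph $E|_{\la^-}$, each $b\in\N\la^-$ satisfies $b\lesssim mz$ for some $m\geq1$. For any frame, the sum of the ranges of the edges from $C_\la$ to $\la^-$ is full. Indeed, by Lemma~\ref{types}(i), every sufficiently long path starting in $\la^-$ ends at a vertex to which one of these ranges connects.

\medskip
\emph{Case 1: neither $C_\la$ nor $C'_\la$ is a single cycle.}
If $C_\la=\{v\}$, then $x_v\geq2v$. We then add a source $u$ with row $v$ and replace one $v$ in $x_v$ by $u$. Doing the same for $d'$ if necessary, we may assume that $C_\la$ and $C'_\la$ have at least two vertices each. Adding more sources, we may assume that $|Y|\geq3$. Fix a full element $z$, put
\[
\Omega_0=\Big\{g\in D\ \Big|\ \partial g\geq z+\sum_{w\in Y}w\Big\},
\]
and let $\Omega$ be the image of $\Omega_0$ in $\Lambda$.

The set $\Omega$ satisfies the hypothesis of Lemma~\ref{lattice}. To see this, let $a\in\Omega_0$ and $b\in D$. Choose $p\in\N\la^-$ such that $\partial b+p$ has non-negative coefficients on $\la^-$. In $E|_{\la^-}$ we have $p+c\sim mz$ for some $c$ and $m$, so $p+c-mz=\partial k$ with $k\in D_\la^-$. Then $b+k+na\in\Omega_0$ for large $n$.

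Call a frame \emph{positive} if its elements indexed by $Y$ lie in $\Omega_0$. By Lemma~\ref{large} we can arrange that $d_h\in\Omega_0$ for some $h\in Y$. Then $h$ carries a loop, so every other $w\in Y$ connects to $h$. Adding $2d_h$ to $d_w$ is a move by Lemma~\ref{moves}(iii), and it puts $d_w$ in $\Omega_0$. Thus we may assume that $d$, and likewise $d'$, is positive.

In a positive frame, replacing $d_v$, where $v\in Y$, by any $g\in\Omega_0$ in $d_v+d(X\setminus\{v\})$ is a move. This follows from Lemma~\ref{moves}(ii), since $v$ carries a loop and $z$ is full. Hence the sequence of bases given by Lemma~\ref{lattice} lifts to a sequence of moves through positive frames. After these moves $d_v-d'_v\in D_\la^-$ for all $v\in Y$, and one further move at each $v$ gives $d=d'$.

\medskip
\emph{Case 2: one of the two sets, say $C_\la$, is a single cycle.}
Say that a frame is \emph{based at} $u\in Y$ if $x_u\in u+\N\la^-$ and $x_w\in\N u+\N\la^-$ for all $w\in Y$. In that case $x_u-u$ is full. Choose $u\in C_\la$. There is no cycle inside $Y\setminus\{u\}$, and exactly one path leaves $u$ and returns to it for the first time. So by expanding the vertices of $Y\setminus\{u\}$ in each row we can make $d$ based at $u$. Write $x_u=u+z$.

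Define an additive map $\nu:\N X\to\N$ which vanishes on $\la^-$ and sends $w\in Y$ to the coefficient of $u$ in $x_w$. It is constant on congruence classes. It is positive on $Y$, since each vertex of $Y$ connects to $u$. As $\nu(w)=\nu(x'_w)$, the map $\nu$ does not increase along edges of $E'$. It is thus constant on $C'_\la$, and the same equation shows that $C'_\la$ is a single cycle. So we can make $d'$ based at some $u'$. Then $1=\nu(u)=\nu(x'_u)$ is a multiple of $\nu(u')$. Hence $\nu(u')=1$, and $u'\sim u+b$ with $b\in\N\la^-$.

Suppose that $u'\neq u$. We move the base of $d$ to $u'$. Since $z$ is full, Lemma~\ref{amplem}(ii) gives $b_i,c_i\in\N\la^-$ with
\[
b\sim b_1+\dots+b_m,\qquad z\sim b_i+c_i\quad(1\leq i\leq m).
\]
Put $u_0=u$ and $u_m=u'$, and for $0<i<m$ add a source $u_i$ with row $u+b_1+\dots+b_i$. The frame $d$ is still based at $u$. After expanding $u$ in the new rows of $E'$, the frame $d'$ is again based at $u'$. Assume that $d$ is based at $u_{i-1}$ and that $x_{u_{i-1}}-u_{i-1}\sim z$. The elements $x_{u_i}$ and $u_{i-1}+b_i$ are both congruent to $u_i$. They are supported on the hereditary set $\{u_{i-1}\}\cup\la^-$, which does not contain $u_i$. By Lemmas~\ref{types}(ii) and \ref{moves}(i), we can therefore change rows successively as follows:
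\[
x_{u_i}:=u_{i-1}+b_i,\qquad x_{u_{i-1}}:=u_i+c_i,\qquad x_{u_i}:=u_i+c_i+b_i.
\]
Expanding $u_{i-1}$ in the remaining rows makes $d$ based at $u_i$, with $x_{u_i}-u_i\sim z$. After $m$ steps $d$ is based at $u'$.

We may thus assume that both frames are based at the same vertex $u$, with $\nu(u)=1$. The map $\Lambda\to\Z Y$ induced by $\partial$ kills $d_u$ and $d'_u$, and for $w\neq u$ it sends both $d_w$ and $d'_w$ to $\nu(w)u-w$. Its kernel is therefore $\Z d_u=\Z d'_u$. So in $\Lambda$ we have $d'_u=\pm d_u$ and $d'_w\in d_w+\Z d_u$. The sign is $+$, because the orientations agree. Since $x'_u-u$ is full, replacing $d_u$ by $d'_u$ is a move by Lemma~\ref{moves}(ii). Finally, for $w\in Y\setminus\{u\}$, the congruent elements $x_w$ and $x'_w$ are supported on the hereditary set $\{u\}\cup\la^-$. Hence $x_w\sim_wx'_w$, and replacing $d_w$ by $d'_w$ is a move.
\end{proof}

We now describe the stages of the back-and-forth argument. Let $d$ and $d'$ be frames which agree on a set $P\subseteq X$, and suppose that $P$ is the union of a hereditary set and a finite set. We call $(d,d',P)$ \emph{admissible} if every type $\la$ satisfies one of the following conditions:
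\begin{enumerate}[\upshape(A)]
\item $C_\la\cup C'_\la\subseteq P$;
\item $C_\la$ and $C'_\la$ are infinite, and $P\cap\la$ is finite;
\item $\la$ contains a block, and $P\cap\la=\emptyset$.
\end{enumerate}
Condition (A) includes the types without cycles. The definition is symmetric in $d$ and $d'$. The essential point of the next proposition is that $d$ is left unchanged.

\begin{prop}\label{exchange}
Let $(d,d',P)$ be admissible and $v\in X$. Then there are an admissible triple $(d,d'',P'')$ with $P\cup\{v\}\subseteq P''$, and an isomorphism $L(E')\to L(E'')$ supported on $X\setminus P$.
\end{prop}

\begin{proof}
We may assume that $v\notin P$. Let $\la$ be the type of $v$. We shall change $d'$ only at finitely many vertices of $\la\setminus P$, and add only finitely many vertices of $\la$ to $P$. This does not affect the conditions on the other types. All moves below are made on $d'$, and $\sim_v$ refers to the current graph $E'$.

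\medskip
\emph{Case} (A). Let $W$ be the set of vertices of $\la\setminus P$ which are reached from $v$ by a path of positive length in $E$ with all interior vertices in $P$. Such a path avoids the hereditary part of $P$, so $W$ is finite. Also $v\notin W$, since $v$ lies on no cycle of $E$.

Take the vertices $w\in W$ in turn. By Lemma~\ref{types}(i), for large $n$ every path of length $n$ from $w$ in $E'$ ends at a vertex reached from $v$ by a path of positive length. No such vertex connects to $v$, because $v\notin C'_\la$. Since $w\notin C'_\la$, a move at $w$ changes $x'_w$ to the sum of the ranges of these paths. After it, $w$ does not connect to $v$. These moves create no new connections, and put no new vertices on cycles.

Let $H$ be the hereditary set of vertices which now do not connect to $v$ in $E'$. It contains $W$ and $\supp x'_v$. It also contains $\supp x_v$. For a path in $E'$ from $\supp x_v$ to $v$ would stay in $\la$, and its first vertex outside $P$ would belong to $W$, as the graphs agree on $P$. Since $x_v\sim x'_v$ and $v\notin H$, Lemma~\ref{types}(ii) gives $x_v\sim_vx'_v$. So after a move at $v$ we have $x'_v=x_v$, and $v$ still lies on no cycle of $E'$.

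Write $d_v-d'_v=\sum_{w\in\la^+}k_wd'_w$. This element is killed by $\partial$, so $k_w=\sum_uk_uB_{uw}$ for all $w$, where $B$ is the adjacency matrix of $E'$. Thus each vertex in the finite support of $k$ receives an edge from that support. If $k_v\neq0$, it follows that some cycle of $E'$ inside $\la^+$ connects to $v$. This cycle lies in $\la$, so $v$ connects back to it by Lemma~\ref{types}(iii), a contradiction. Hence $k_v=0$, and replacing $d'_v$ by $d_v$ is a move. With $P''=P\cup\{v\}$, the type $\la$ still satisfies (A).

\medskip
\emph{Case} (B). Since $v$ connects in $E$ to every vertex of the infinite set $C_\la$, there is a shortest path in $E$ from $v$ to $\la\setminus(P\cup\{v\})$. Let $u$ be its range. Its interior vertices lie in $P$. Write $d_v=\sum_{w\in\la^+}c_wd'_w$, and choose a finite set $Y\subseteq\la\setminus P$ containing $u$, $v$ and all $w\in\la\setminus P$ with $c_w\neq0$. Put $D_0=D_\la^-+d(P\cap\la)$. Both frames give bases of $D_\la/D_0$ indexed by $\la\setminus P$, so the integers $c_w$, $w\in Y$, have greatest common divisor $1$. As $|Y|\geq2$, they form the row indexed by $v$ of a matrix $U\in\mathrm{SL}_Y(\Z)$.

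Choose distinct $h,k\in C'_\la\setminus(P\cup Y)$. By Lemma~\ref{large}, after moves at $h$ and $k$ the element $a=d'_h$ satisfies $\partial a\geq0$, and $Z=\supp\partial a$ contains $h$, the set $Y$, the support of $x_v$, and the supports of all $x'_w$ with $w\in Y$. These moves do not affect the expression for $d_v$ above. Since $h$ carries a loop, every vertex of $\la$ connects to it. By Lemma~\ref{moves}(iii) we may add $a$ to $d'_w$ for each $w\in Y$ in turn. We then have
\begin{equation}\label{wide}
\supp x'_w=Z\qquad\text{for all }w\in Y.
\end{equation}
In particular each $w\in Y$ carries a loop. Suppose that $w\in Y$, that $g\in d'_w+d'(\la^+\setminus\{w\})$, and that $\supp\partial g\subseteq Z$. By Lemma~\ref{moves}(ii), replacing $d'_w$ by $g+na$ is, for large $n$, a move which preserves \eqref{wide}.

Factor $U$ into elementary matrices and apply this observation to the corresponding operations $g=d'_w\pm d'_{w'}$, with distinct $w,w'\in Y$. We reach a frame in which $d_v-d'_v\in D_0+\Z a$. Applying it once more, with $w=v$ and $g=d_v$, we obtain $d'_v=d_v+na$ for some $n\geq0$, so that $x'_v=x_v+n\partial a$.

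It remains to remove $na$. The graphs agree on $P$, so by the choice of $u$ some vertex of $x_v$ connects to $u$ in $E'$ by a path avoiding $v$. By \eqref{wide}, $u$ emits an edge to $h$. Lemma~\ref{moves}(iii) now gives $x_v\sim_vx_v+n\partial a$. Thus replacing $d'_v$ by $d_v$ is a move. With $P''=P\cup\{v\}$, the type $\la$ still satisfies (B), by Lemma~\ref{cycles}.

\medskip
\emph{Case} (C). Apply Proposition~\ref{block} to a block $Y\subseteq\la$, and add $Y$ to $P$. The set $Y\cup\la^-$ is hereditary in both graphs, so $\la$ now satisfies (A) by Lemma~\ref{types}(iii). If $v\notin Y$, finish by Case (A).
\end{proof}

\begin{prop}\label{frames}
If $(d,d',\emptyset)$ is admissible, then there is a $*$-isomorphism $L(E)\to L(E')$ which fixes every vertex.
\end{prop}

\begin{proof}
We first prove the following claim: \emph{if $(d,d',P)$ is admissible and $X\setminus P$ is countable, then there is an isomorphism $L(E)\to L(E')$ supported on $X\setminus P$.}

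Enumerate the vertices outside $P$, together with the edges they emit in $E$ and in $E'$. Starting from $(d,d',P)$, we construct admissible triples with increasing sets $P_n$ and graphs $G_n$, $G'_n$. Along with them we construct isomorphisms
\[
\alpha_n:L(E)\longrightarrow L(G_n),\qquad\beta_n:L(E')\longrightarrow L(G'_n),
\]
starting from the identities, such that $\alpha_{n+1}\alpha_n^{-1}$ and $\beta_{n+1}\beta_n^{-1}$ are supported on $X\setminus P_n$. If the $n$th item is a vertex, we put it into $P_{n+1}$ by Proposition~\ref{exchange}. If it is an edge $e$ of $E$, then $\alpha_n(e)$ is an expression in vertices and in finitely many edges of $G_n$ and their adjoints. We put the sources of these edges into $P_{n+1}$ by repeated use of Proposition~\ref{exchange}, \emph{keeping $G_{n+1}=G_n$ and $\alpha_{n+1}=\alpha_n$}. An edge of $E'$ is treated symmetrically.

Let $G$ be the graph on $X$ which agrees with $G_n$ and $G'_n$ on $P_n$ for each $n$. Then $L(G)$ is the increasing union of the rings $L(G_{P_n})$, and $L(G_{P_n})$ is also a subring of $L(G_n)$. The restrictions of the maps $\alpha_n^{-1}$ to these subrings are injective and compatible, so they define an injective $*$-homomorphism $L(G)\to L(E)$. It fixes the vertices and the edges emitted by $P$. By construction its image contains every other edge of $E$, so it is an isomorphism. In the same way $L(G)\cong L(E')$, and the claim follows.

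Now let $(d,d',\emptyset)$ be admissible, and choose a block $Y_\la$ for each type satisfying (C). Call $Q\subseteq X$ \emph{closed} if it is common and contains $Y_\la$ whenever it meets such a type $\la$. Unions of closed sets are closed. Every vertex lies in a countable closed set: starting from it, repeatedly adjoin, for each vertex $w$ already present, the supports of $x_w$ and $x'_w$, the support of $d_w$ in the basis $d'$ and of $d'_w$ in the basis $d$, and the chosen block of its type, if there is one.

By Zorn's lemma there is a maximal pair consisting of a closed set $Q$ and a vertex-fixing $*$-isomorphism $\theta:L(E|_Q)\to L(E'|_Q)$. Suppose that $Q\neq X$. Choose a closed set $Q'\supsetneq Q$ with $Q'\setminus Q$ countable, and restrict both frames to $Q'$. Let $d''$ be the splice which equals $d'$ on $Q$ and $d$ on $Q'\setminus Q$. By Lemma~\ref{iso}(ii), $\theta$ extends to an isomorphism $L(E|_{Q'})\to L(E'')$.

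The triple $(d'',d',Q)$ on $Q'$ is admissible. Indeed, a type which meets $Q$ satisfies (A), by Lemma~\ref{types}(iii). If $\la$ meets $Q'$ but not $Q$, then $d''=d$ on $\la\cap Q'$, and $Q'$ contains $C_\la$, $C'_\la$ and the chosen block, if any. So $\la\cap Q'$ satisfies the same condition as $\la$ did. The claim gives an isomorphism $L(E'')\to L(E'|_{Q'})$ which is the identity on $L(E'|_Q)$. The composite extends $\theta$, contrary to maximality.
\end{proof}

\section{Recovering $L_K(E)$ from the monoid $\Mn$}

So far the grading has played no part. We now use it to produce an admissible pair of frames. In order to include sinks and infinite emitters, we allow edges of any degree.

A \emph{weighted graph on $X$} is a graph $E$ on $X$ with a map $\omega:E^1\to\Z$ for which every cycle has positive total weight. Put
\[
\tilde x_v=\sum_{s(e)=v}t^{\omega(e)}r(e)\in\N[t,t^{-1}]X,
\]
and let $\approx$ be the congruence on $\N[t,t^{-1}]X$ generated by $t^iv\approx t^i\tilde x_v$, for $v\in X$ and $i\in\Z$. Setting $t=1$ in the pairs $a\approx b$ gives a generating set for $\sim$. So $\approx$ determines $\sim$, and hence the types.

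\begin{prop}\label{weighted}
Let $E$ and $E'$ be weighted graphs on $X$ with the same congruence $\approx$. Suppose that $C_\la\cup C'_\la\cup\la^-$ is hereditary in both graphs whenever $C_\la$ and $C'_\la$ are nonempty. Then there is a $*$-isomorphism $L(E)\to L(E')$ which fixes every vertex.
\end{prop}

\begin{proof}
Put $R=\Z[t,t^{-1}]$, and let $N\subseteq RX$ be the submodule spanned by all $a-b$ with $a\approx b$. It is spanned by the elements $\delta_v=\tilde x_v-v$, and also by the elements $\delta'_v=\tilde x'_v-v$. For finite $S\subseteq X$, let $A_S$ be the $S\times S$ matrix whose $(v,w)$ entry is the coefficient of $w$ in $\tilde x_v$, and define $A'_S$ similarly. In the expansion of $\det(I-A_S)$, the terms other than $1$ come from nonempty families of disjoint cycles. Since cycles have positive weight,
\begin{equation}\label{det}
\det(I-A_S),\ \det(I-A'_S)\in1+t\,\Z[t].
\end{equation}

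Let $Q$ be hereditary in $E$, and suppose that $\sum c_v\delta_v\in RQ$. Put $S=\{v\notin Q\mid c_v\neq0\}$. Comparing coefficients on $S$ gives $(c_v)_{v\in S}\,(I-A_S)=0$, so $S=\emptyset$ by \eqref{det}. For $Q=\emptyset$ this shows that the $\delta_v$ are independent. In general it shows that
\begin{equation}\label{basis}
(\delta_v)_{v\in Q}\text{ is an $R$-basis of }N\cap RQ.
\end{equation}
The same holds for $E'$. Let $D=N/(t-1)N$, let $\partial:D\to\Z X$ be evaluation at $t=1$, and let $D_\la$ be the image of $N\cap R\la^+$. By \eqref{basis}, the images $d$ and $d'$ of $\delta$ and $\delta'$ are frames, and every set which is hereditary in both graphs is common. By Proposition~\ref{frames}, it remains to show that $(d,d',\emptyset)$ is admissible.

Let $\la$ be a type. By Lemma~\ref{cycles}, either (A) holds or both $C_\la$ and $C'_\la$ are nonempty. If both are infinite then (B) holds. So suppose, by symmetry, that $C=C_\la$ is finite and nonempty.

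We show that $C'_\la$ is finite. Fix $v\in C$ and put $p=\det(I-A_C)\neq0$. Combining the $-\delta_w$, $w\in C$, with coefficients from row $v$ of the adjugate of $I-A_C$, we obtain an element of $N$ which lies in $pv+R\la^-$. By \eqref{basis} it can be written as $\sum_{w\in\la^+}c_w\delta'_w$. Let $u\in C'_\la$. By Lemma~\ref{types}(iii) there is a path from $v$ to $u$ in $E'$. Choose a finite $S\subseteq\la$ containing the vertices of this path and all $w\in\la$ with $c_w\neq0$. Comparing coefficients on $S$, and solving over the field $\mathbb Q((t))$, we get
\[
c_u=-p\,\big((I-A'_S)^{-1}\big)_{vu}=-p\sum_{n\geq0}\big((A'_S)^n\big)_{vu}.
\]
The series converges $t$-adically because cycles have positive weight. Its terms have non-negative coefficients, and at least one term is nonzero. Thus $c_u\neq0$ for every $u\in C'_\la$, and so $C'_\la$ is finite.

Put $Y=C_\la\cup C'_\la$ and $Q=Y\cup\la^-$. By \eqref{basis}, $(\delta_v)_{v\in Y}$ and $(\delta'_v)_{v\in Y}$ give bases of $(N\cap RQ)/(N\cap R\la^-)$. Their transition matrix $U\in\mathrm{GL}_Y(R)$ satisfies $I-A_Y=U(I-A'_Y)$. The unit $\det U$ of $R$ has the form $\pm t^n$, so \eqref{det} forces $\det U=1$. Setting $t=1$, we see that $Y$ is a block. Thus (C) holds.
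\end{proof}

We can now prove the main theorem. We write $M_\infty(A)$ for the ring of finitely supported $\N\times\N$ matrices over $A$.

\begin{thm}\label{main}
Let $E_1$ and $E_2$ be row-countable graphs, let $K$ be a commutative unital ring, and let $\phi:M^{\gr}_{E_1}\to M^{\gr}_{E_2}$ be a $\Z$-module isomorphism.
\begin{enumerate}[\upshape(i)]
\item The algebras $L_K(E_1)$ and $L_K(E_2)$ are Morita equivalent, by an equivalence which takes $\mathsf P(a)$ to $\mathsf P(\phi(a))$ for every $a\in M^{\gr}_{E_1}$.

\medskip

\item If the graphs are countable, then $M_\infty(L_K(E_1))$ and $M_\infty(L_K(E_2))$ are isomorphic as $*$-algebras.

\medskip

\item If the graphs are countable and $\phi(\Sigma_{E_1})=\Sigma_{E_2}$, then $L_K(E_1)$ and $L_K(E_2)$ are isomorphic as $*$-algebras.
\end{enumerate}
\end{thm}

When the vertex sets are finite, the condition on $\phi$ in (iii) says that $\phi([E_1^0])=[E_2^0]$.

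\begin{proof}
We first replace each $E_i$ by its desingularisation $G_i$ \cite{dt,aa}, with suitable weights. At each sink or infinite emitter $v=v_0$, attach new vertices $v_j$ and edges $f_j:v_{j-1}\to v_j$ of weight $0$, for $j\geq1$. If $v$ is an infinite emitter with edges $e_1,e_2,\dots$, replace $e_j$ by an edge $g_j:v_{j-1}\to r(e_j)$. Give all edges other than the $f_j$ weight $1$. Then $G_i$ is a weighted graph. Comparing presentations, we see that
\[
v(n)\longmapsto t^nv,\qquad q_Z(n)\longmapsto t^nv_j+\sum_{l\leq j,\ e_l\notin Z}t^{n+1}r(e_l)\quad(Z\subseteq\{e_1,\dots,e_j\})
\]
identifies $M^{\gr}_{E_i}$ with $\N[t,t^{-1}]G_i^0/{\approx}$.

The map $L(E_i)\to L(G_i)$ given by $e_j\mapsto f_1\cdots f_{j-1}g_j$, and fixing the other generators, is graded when $L(G_i)$ is graded by weight. So it is injective. Its image is the corner at $E_i^0$. Indeed, paths of $G_i$ between vertices of $E_i$ are images of paths, and $(f_1\cdots f_j)(f_1\cdots f_j)^*$ is the image of $v-\sum_{l\leq j}e_le_l^*$, or of $v$ in the case of a sink.

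Next we put both graphs on the set $X=G_1^0\sqcup G_2^0$. Let $\pi:\N[t,t^{-1}]X\to M^{\gr}_{E_2}$ be the additive and shift-equivariant map given by $\phi$ on $G_1^0$ and by the quotient map on $G_2^0$. Form $E$ from $G_1$ by adjoining each $w\in G_2^0$ as a source, with a weighted row $\tilde x_w\in\N[t,t^{-1}]G_1^0$ such that $\pi(\tilde x_w)=\pi(w)$. This row is nonzero, since $\pi(w)\neq0$. Form $E'$ from $G_2$ by adjoining the vertices of $G_1$ in the same way. No cycles are added, so $E$ and $E'$ are weighted graphs on $X$.

The relations of $E$ hold under $\pi$, and they make every element congruent to one supported on $G_1^0$. Since $\phi$ is injective, the congruence $\approx$ of $E$ is therefore the kernel congruence of $\pi$. The same is true for $E'$. In particular the types do not depend on the choice of the new rows. If $w\in G_2^0$ has type $\la$ and $C_\la\neq\emptyset$, then by Lemma~\ref{types}(i) and (iii) a sufficiently long expansion of $\tilde x_w$ is supported on $C_\la\cup\la^-$. We choose $\tilde x_w$ to have this property, and do likewise in $E'$. Proposition~\ref{weighted} now applies. We use the resulting vertex-fixing $*$-isomorphism to identify $L(E)$ and $L(E')$ with one ring $L$. Since $G_1^0$ is hereditary in $E$ and $G_2^0$ is hereditary in $E'$,
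\begin{equation}\label{link}
L(E_i)\text{ is the corner of $L$ at }E_i^0\qquad(i=1,2).
\end{equation}
Moreover $v_j\lesssim v$ for the vertices of each tail. So for $i=1,2$,
\begin{equation}\label{full}
\text{each $a\in\N X$ satisfies $a\lesssim b$ for some }b\in\N E_i^0.
\end{equation}

For $a\in\N X$, let $p_a$ be the diagonal matrix over $L$ which lists the vertices of $a$ with multiplicity. If $a\sim b$, there is a rectangular matrix $V$ over $L$ with
\begin{equation}\label{unitary}
V=p_aVp_b,\qquad VV^*=p_a,\qquad V^*V=p_b.
\end{equation}
For $a=v$ and $b=x_v$ we take the row of edges emitted by $v$. The general case follows by taking direct sums, products and adjoints.

\medskip
(i) By \eqref{link}, \eqref{full} and \eqref{unitary}, each $L_K(E_i)$ is a corner of $K\otimes L$ which generates $K\otimes L$ as an ideal. These rings have local units, so all three are Morita equivalent. Under these equivalences $\mathsf P(a)$ and $\mathsf P(\phi(a))$ correspond to the projective modules defined by $p_b$ and $p_{b'}$, where $b$ and $b'$ are obtained by setting $t=1$ in representatives of $a$ and $\phi(a)$. Since $b\sim b'$, these modules are isomorphic by \eqref{unitary}.

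\medskip
(ii) It suffices to treat $K=\Z$, both here and in (iii). For a countable family $(w_j)$ of vertices, consider the $*$-ring of finitely supported matrices with $(j,l)$ entry in $w_jLw_l$. If the family lists, with multiplicity, the vertices of elements $a_0,a_1,\dots$ of $\N X$, we denote this ring by $L[a_0,a_1,\dots]$. Regrouping the vertices does not change it. Replacing every $a_n$ by a congruent element gives a $*$-isomorphic ring, as we see by conjugating with the direct sum of the matrices in \eqref{unitary}. Consequently $L[a_0,a_1,\dots]$ and $L[b_0,b_1,\dots]$ are $*$-isomorphic whenever there are $c_n\in\N X$ with
\begin{equation}\label{zigzag}
c_0=0,\qquad a_n\sim c_{2n}+c_{2n+1},\qquad b_n\sim c_{2n+1}+c_{2n+2}\qquad(n\geq0).
\end{equation}

By \eqref{link}, $M_\infty(L(E_i))$ is the ring attached to a sequence in which each vertex of $E_i$ occurs infinitely often. By \eqref{full}, we can cut finite segments alternately from the two sequences, with sums $a_0,b_0,a_1,b_1,\dots$, so that \eqref{zigzag} holds. Namely, given $c_{2n}$, take the next nonempty segment long enough that $c_{2n}\lesssim a_n$, and choose $c_{2n+1}$ accordingly. Then choose $b_n$ and $c_{2n+2}$ in the same way.

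\medskip
(iii) By hypothesis there are increasing sequences of finite sets $S_n$ and $S'_n$, exhausting $E_1^0$ and $E_2^0$, with $S_0=S'_0=\emptyset$, and elements $\gamma_n\in M^{\gr}_{E_2}$, with $\gamma_0=0$, such that
\[
[S'_n]=\phi([S_n])+\gamma_{2n},\qquad\phi([S_{n+1}])=[S'_n]+\gamma_{2n+1}.
\]
Since $M^{\gr}_{E_2}$ is cancellative,
\[
\phi([S_{n+1}\setminus S_n])=\gamma_{2n}+\gamma_{2n+1},\qquad[S'_{n+1}\setminus S'_n]=\gamma_{2n+1}+\gamma_{2n+2}.
\]
Lift the $\gamma_n$ through $\pi$ and set $t=1$. This gives \eqref{zigzag}, with $a_n$ and $b_n$ the sums of the vertices in $S_{n+1}\setminus S_n$ and in $S'_{n+1}\setminus S'_n$. By \eqref{link}, the two resulting rings are $L(E_1)$ and $L(E_2)$.
\end{proof}

When $K$ is a field, Theorem~\ref{main}(i) accounts for the correspondences found in \cite{hl}. A Morita equivalence induces an isomorphism between the lattices of all ideals, and this respects products. It therefore matches the graded ideals, which are exactly the idempotent ones \cite[\S2.9]{AAS}, and hence also the non-graded ideals. It matches all simple modules, and among them the projective ones, which are the minimal one-sided ideals up to isomorphism.

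Since the theorem holds over $\Z$ and respects the involution, it also has analytic consequences.

\begin{cor}\label{cstar}
Let $E_1$ and $E_2$ be countable graphs, and let $\phi:M^{\gr}_{E_1}\to M^{\gr}_{E_2}$ be a $\Z$-module isomorphism.
\begin{enumerate}[\upshape(i)]
\item The algebras $C^*(E_1)$ and $C^*(E_2)$ are stably isomorphic.
\item If $\phi(\Sigma_{E_1})=\Sigma_{E_2}$, then the graph groupoids of $E_1$ and $E_2$ are isomorphic, and there is a diagonal-preserving isomorphism $C^*(E_1)\to C^*(E_2)$.
\end{enumerate}
\end{cor}

\begin{proof}
Carlsen \cite{carlsen} proved that, for two countable graphs, each of the two conclusions in (ii) is equivalent to the existence of a $*$-isomorphism between the Leavitt path algebras over $\Z$. So (ii) follows from Theorem~\ref{main}(iii). For (i), let $SE_i$ be the graph obtained by attaching an infinite head to every vertex of $E_i$. Then $L(SE_i)\cong M_\infty(L(E_i))$ as $*$-rings, and $C^*(SE_i)$ is the stabilisation of $C^*(E_i)$ (see \cite[\S9]{at}). Now apply Theorem~\ref{main}(ii) and Carlsen's theorem.
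\end{proof}

\begin{rmk}
Neither (i) nor (iii) of Theorem~\ref{main} has a graded version. Bilich and Dor-On \cite{bd} give finite primitive graphs with isomorphic talented monoids whose algebras are not graded Morita equivalent over any field. They also give a pair with an isomorphism preserving the order-units whose algebras are not graded isomorphic.

Row-countability is used only to desingularise the graphs, and we do not know whether (i) holds when a vertex emits uncountably many edges. Parts (ii) and (iii) are proved here only for countable graphs.
\end{rmk}

\end{document}
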